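\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\sinc}{sinc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\widehat}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The box minorant problem]{The Beurling--Selberg Box Minorant Problem via Four Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carruth, Elkies, Gon\c{c}alves and Kelly proved, with computer assistance, that for $N>717$ the indicator function of $[-1,1]^N$ has no minorant of positive integral with spectrum in $[-1,1]^N$. They also found such minorants for $N\leq 5$. We give a short proof of both statements that can be checked by hand. Non-existence follows, for all $N\geq 25$, from Poisson summation on four arithmetic progressions. Existence follows, for all $N\leq 9$, from a single formula.
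\end{abstract}

\maketitle

\section{Introduction}

Write $Q_N=[-1,1]^N$, denote its indicator function by $\mathbf 1_{Q_N}$, and fix $\delta>0$. The box minorant problem is the following.

\begin{question}\label{question}
Is there a real-valued function $F$ on $\R^N$ with these three properties?
\begin{enumerate}[$(i)$]
\item $F\leq \mathbf 1_{Q_N}$ everywhere;
\item $\ft F$ vanishes outside $[-\delta,\delta]^N$;
\item $F$ has positive integral.
\end{enumerate}
\end{question}

For $N=1$, Selberg \cite{S,V} showed that the answer is positive exactly when $\delta>\frac12$. He also gave a construction in $N$ variables, which succeeds when $\delta>N-\frac12$ (see the appendix of \cite{CEGK}). Kunis, M\"oller, Peter and von der Ohe \cite{KMPO} later showed that $\delta$ of order $\log N$ is enough. The corresponding question for Euclidean balls was studied by Holt and Vaaler \cite{HV} and settled by Gon\c{c}alves \cite{G}. A recent account of both problems, with applications to Fourier matrices, is in \cite[Section 2]{Li}.

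The work closest to ours is that of Carruth, Elkies, Gon\c{c}alves and Kelly \cite{CEGK}. Their main theorem says that for $\delta=1$ the answer is negative if $N>717$ and positive if $N\leq5$. Our purpose is to give a simpler proof of that theorem. The argument also enlarges both ranges.

\begin{theorem}\label{main}
Let $\delta=1$. The answer to Question \ref{question} is negative for every $N\geq 25$ and positive for every $N\leq 9$.
\end{theorem}

The negative answer in \cite{CEGK} is reached through an auxiliary extremal quantity $\Delta(N)$. An interpolation formula, a uniqueness theorem and a compactness argument provide extremizers for it, and these are used to compare $\Delta(N)$ with $\Delta(2)$. The number $717$ then comes from the bound $\Delta(2)\leq 0.997212$, which is found by linear programming and certified by machine in rational arithmetic. The positive answer is obtained there from one polynomial for each dimension and a case analysis of their signs.

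We reduce each half of the theorem to a short calculation in one variable. For the negative half we exhibit two pairs of arithmetic progressions that have the same points in $(-1,1)$ but different total densities, $\frac{12}{5}$ and $\frac52$. Comparing them shows that each coordinate direction cancels at least $\frac1{25}$ of the sum of $F$ over a certain grid in the box. For the positive half we insert two explicit squares into a product formula.

\section{Main Results}\label{results}

We use the Fourier transform $\ft F(\bxi)=\int_{\R^N}F(\bx)e^{-2\pi i\bx\cdot\bxi}\,d\bx$. Let $PW^1(Q_N)$ be the space of continuous integrable functions $F:\R^N\to\R$ such that $\ft F$ vanishes outside $Q_N$. Call $F\in PW^1(Q_N)$ \emph{admissible} if
\[
F(\bx)\leq 0\qquad\text{whenever } \|\bx\|_\infty\geq 1.
\]

For $\delta=1$, Question \ref{question} asks precisely whether some admissible function has positive integral. Indeed, a function as in the question is integrable by $(i)$ and $(iii)$, so by Fourier inversion it agrees almost everywhere with a continuous function. That function is non-positive outside $Q_N$, hence also on the boundary of $Q_N$. Conversely, an admissible function is bounded, and if its integral is positive we may divide it by its supremum to obtain $(i)$. Theorem \ref{main} is therefore contained in the next two results.

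\begin{theorem}\label{upper}
Let $F$ be admissible on $\R^N$, and let $M$ be the sum of its values on $\{\pm\frac13,\pm\frac12\}^N$. Then
\[
\Big(\frac{12}{5}\Big)^N\int_{\R^N}F(\bx)\,d\bx\;\leq\;\min\Big\{M,\ \Big(1-\frac N{25}\Big)M\Big\}.
\]
In particular, the integral is at most zero when $N\geq25$.
\end{theorem}

\begin{theorem}\label{lower}
For each $N\leq 9$ there is an admissible function on $\R^N$ with positive integral.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}[$(1)$]
\item In the notation of \cite{CEGK}, the critical dimension satisfies $9\leq N_c\leq 24$. The case $N=6$ was left open there. We do not determine $N_c$.
\smallskip

\item Two ideas behind Theorem \ref{upper} come from \cite{CEGK}: combining Poisson formulas on shifted lattices, and adding up losses over coordinate directions. In that paper the losses are counted on $\Z^N$, where none need occur in dimension one, so a two-dimensional estimate is required. On our grid a loss is forced already in dimension one.
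\smallskip

\item The product formula \eqref{product} behind Theorem \ref{lower} has the shape of Selberg's box minorant, and also of the functions in \cite[Lemma 2.1]{KMPO}. Our contribution is the choice of the two factors.
\end{enumerate}

\section{Preliminaries}

We need two standard facts about band-limited functions, and include their proofs.

\begin{proposition}\label{poisson}
Let $F\in PW^1(Q_N)$.
\begin{enumerate}[$(i)$]
\item {\rm(Poisson summation)} For $0<h\leq1$ and $\bt\in\R^N$ we have, with absolute convergence,
\[
\sum_{\bn\in\Z^N}F(\bt+h\bn)=h^{-N}\int_{\R^N}F(\bx)\,d\bx.
\]
\item Fixing all but one of the variables of $F$ gives a function in $PW^1(Q_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a Schwartz function $K$ with $\ft K=1$ on $Q_N$, so that $F=F*K$. The function $\sum_{\bn}|K(\cdot+h\bn)|$ is bounded. Hence the series in $(i)$ converges absolutely, and its sum is the convolution of $F$ with a bounded function, so it is continuous in $\bt$. The sum is $h\Z^N$-periodic, with Fourier coefficients $h^{-N}\ft F(\bn/h)$. These vanish for $\bn\neq\boldsymbol 0$, because $\ft F$ is continuous and so is zero wherever $\|\bxi\|_\infty\geq1$. This proves $(i)$.

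Similarly, $\int_\R|K(x,\by)|\,dx$ is bounded in $\by\in\R^{N-1}$, so $F(\cdot,\by)$ is integrable for every $\by$. It is the inverse Fourier transform of $s\mapsto\int_{\R^{N-1}}\ft F(s,\bxi)e^{2\pi i\by\cdot\bxi}\,d\bxi$, which vanishes for $|s|>1$. The other variables are treated in the same way.
\end{proof}

\section{Proof of Non-existence in High Dimensions}

Consider the union of two disjoint progressions
\[
S=\big(\tfrac13+\tfrac56\Z\big)\cup\big(-\tfrac13+\tfrac56\Z\big)
=\big\{\pm\tfrac13,\ \pm\tfrac12,\ \pm\tfrac76,\ \pm\tfrac43,\ \dots\big\}.
\]
Put $A=S\cap(-1,1)=\{\pm\frac13,\pm\frac12\}$ and $B=S\setminus A$.

\begin{lemma}\label{loss}
Every admissible function $f$ on $\R$ satisfies
\[
\sum_{x\in B}f(x)\leq-\frac1{25}\sum_{x\in A}f(x).
\]
\end{lemma}

\begin{proof}
The progression $\frac12+\Z$ meets $(-1,1)$ in $\pm\frac12$, and the progression $\frac13+\frac23\Z$ meets it in $\pm\frac13$. At all their other points $f\leq0$. Poisson summation on these two progressions therefore gives
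\[
\sum_{x\in A}f(x)\geq\Big(1+\frac32\Big)\int_\R f(x)\,dx=\frac52\int_\R f(x)\,dx.
\]
Poisson summation on the two progressions that form $S$ now gives
\[
\sum_{x\in A}f(x)+\sum_{x\in B}f(x)=\frac{12}{5}\int_\R f(x)\,dx\leq\frac{24}{25}\sum_{x\in A}f(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The set $S^N$ is a disjoint union of $2^N$ translates of $\frac56\Z^N$, so
\[
\Big(\frac{12}5\Big)^N\int_{\R^N}F(\bx)\,d\bx=\sum_{\bx\in S^N}F(\bx).
\]
The points of $A^N$ contribute $M$ to this sum, and every other term is non-positive. Thus the sum is at most $M$.

For $1\leq j\leq N$ let $E_j=A^{j-1}\times B\times A^{N-j}$. If all variables except $x_j$ are fixed, then $F$ is an admissible function of $x_j$, by Proposition \ref{poisson}$(ii)$. Apply Lemma \ref{loss} to it, and sum over all choices of the other variables in $A$. This gives $\sum_{\bx\in E_j}F(\bx)\leq-M/25$. Since $E_1,\dots,E_N$ are disjoint subsets of $S^N\setminus A^N$, we obtain
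\[
\sum_{\bx\in S^N}F(\bx)\leq M+\sum_{j=1}^N\sum_{\bx\in E_j}F(\bx)\leq\Big(1-\frac N{25}\Big)M.
\]
When $N\geq25$, the numbers $M$ and $(1-N/25)M$ cannot both be positive.
\end{proof}

\section{Explicit Minorants in Low Dimensions}

\begin{lemma}\label{pair}
Let $\varphi,\psi\geq0$ be continuous integrable functions on $\R$ whose Fourier transforms vanish outside $[-\delta,\delta]$. Suppose that $\varphi(x)\leq\psi(x)$ for $|x|\geq1$ and that $\int\varphi>N\int\psi$. Then
\begin{equation}\label{product}
F(\bx)=\prod_{i=1}^N\varphi(x_i)-\sum_{j=1}^N\psi(x_j)\prod_{i\neq j}\varphi(x_i)
\end{equation}
is non-positive for $\|\bx\|_\infty\geq1$, has positive integral, and has Fourier transform vanishing outside $[-\delta,\delta]^N$.
\end{lemma}

\begin{proof}
All terms of the sum are non-negative, and if $|x_j|\geq1$ then the $j$th term alone is at least $\prod_i\varphi(x_i)$. The integral of $F$ is $(\int\varphi)^{N-1}(\int\varphi-N\int\psi)>0$. The statement about $\ft F$ holds term by term.
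\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The integer translates of $\sinc x=\frac{\sin\pi x}{\pi x}$ are orthonormal in $L^2(\R)$ and have spectrum in $[-\frac12,\frac12]$. Set
\[
u(x)=2\sinc(x+1)+4\sinc x+2\sinc(x-1)=\frac{4\sinc x}{1-x^2},
\]
and take
\[
\varphi(x)=(u(x)+5\sinc x)^2,\qquad \psi(x)=(u(x)-5\sinc x)^2.
\]
Both functions are non-negative and lie in $PW^1(Q_1)$. Their difference
\[
\varphi(x)-\psi(x)=\frac{80\sinc^2x}{1-x^2}
\]
is non-positive for $|x|\geq1$; it is a multiple of Selberg's minorant of $[-1,1]$. By orthonormality,
\[
\int_\R\varphi(x)\,dx=2^2+9^2+2^2=89,\qquad\int_\R\psi(x)\,dx=2^2+1^2+2^2=9.
\]
Since $89>9N$ for $N\leq9$, Lemma \ref{pair} applies with $\delta=1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section*{Appendix: Other Values of $\delta$}

Nothing above depends on this appendix. We show here that the same two reductions to one variable locate the threshold in Question \ref{question} asymptotically. As noted in the introduction, the sufficiency of $\delta$ of order $\log N$ is proved in \cite{KMPO}. The authors of that paper also remark, citing Olevskii and Ulanovskii \cite[Section 5.7]{OU}, that constructions of their kind should require $\delta\to\infty$.

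\begin{theorem}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}[$(i)$]
\item If $N\geq\lceil2\pi\delta\rceil e^{2\pi\delta+1}$, the answer to Question \ref{question} is negative.
\item If $\delta\geq4$ and $N\leq c\,\delta^{-1/2}e^{2\pi\delta}$, the answer is positive.
\end{enumerate}
Hence, as $N\to\infty$, the infimum of those $\delta$ for which the answer is positive equals $\frac1{2\pi}\log N+O(\log\log N)$.
\end{theorem}

We use two facts about an entire function $G$ of exponential type at most $2\pi\delta$; see \cite[Chapter 6]{B}. If $|G|\leq\ep$ on $\R$, then $|G(iy)|\leq\ep e^{2\pi\delta|y|}$ for real $y$ (Phragm\'en--Lindel\"of). If $G\in L^2(\R)$, then $\ft G$ vanishes outside $[-\delta,\delta]$ (Paley--Wiener). The square-root substitution in the proof is a classical device for functions of exponential type that are bounded outside an interval.

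\begin{proof}
$(i)$ Suppose that $F$ is as in Question \ref{question}. As in Section \ref{results}, we may take $F$ continuous. Let $M=\int_{Q_N}F>0$, and let $f_j(x_j)$ be the integral of $F$ over $Q_{N-1}$ in the variables other than $x_j$. Then $f_j(x)\leq0$ for $|x|\geq1$, and
\[
0<\int_{\R^N}F(\bx)\,d\bx\leq M-\sum_{j=1}^N\int_{|x|>1}|f_j(x)|\,dx.
\]
So for some $j$ the even part $f$ of $f_j$ satisfies
\[
\int_{-1}^1f(x)\,dx=M,\qquad \ep:=\int_{|x|>1}|f(x)|\,dx<\frac MN.
\]

Put $k=\lceil2\pi\delta\rceil$, $a=1+1/k$ and $g(z)=\int_{-1/k}^{1/k}f(z+s)\,ds$. By Fourier inversion $g$ is entire of exponential type at most $2\pi\delta$. It is even, and $|g(x)|\leq\ep$ for real $x$ with $|x|\geq a$. Therefore $G(z)=g(\sqrt{z^2+a^2})$ is entire of exponential type at most $2\pi\delta$, and $|G|\leq\ep$ on $\R$. For $-a\leq x\leq a$ it follows that
\[
|g(x)|=\big|G\big(i\sqrt{a^2-x^2}\big)\big|\leq\ep e^{2\pi\delta a}\leq\ep e^{2\pi\delta+1}.
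\]
Cut $[-1,1]$ into $k$ equal intervals. Then $M$ is the sum of the values of $g$ at their midpoints, so $M\leq k\ep e^{2\pi\delta+1}$. Since $\ep<M/N$, this forces $N<ke^{2\pi\delta+1}$.
\smallskip

$(ii)$ Take
\[
\psi(x)=\sinc^2x,\qquad\varphi(x)=\cos^2\big(\pi(\delta-1)\sqrt{x^2-1}\,\big)\sinc^2x.
\]
These functions are non-negative and integrable on $\R$, and entire of exponential type at most $2\pi\delta$. Also $\varphi\leq\psi$ for $|x|\geq1$, and $\int\psi=1$. For $|x|\leq\delta^{-1/2}\leq\frac12$ we have $(\delta-1)\sqrt{1-x^2}\geq\delta-2$ and $\sinc x\geq2/\pi$, so
\[
\varphi(x)\geq 4\pi^{-2}\cosh^2\big(\pi(\delta-2)\big)>\pi^{-2}e^{2\pi(\delta-2)}.
\]
Thus $\int\varphi>c\,\delta^{-1/2}e^{2\pi\delta}$ with $c=2\pi^{-2}e^{-4\pi}$. Apply Lemma \ref{pair} and divide the resulting function by its supremum.
\end{proof}

\end{document}
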